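\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Restricted Falconer distance sets at the threshold $d/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact $E\subset\R^d$ and $k\ge3$, we study the set of distances
$|(x,\dots,x)-(y_1,\dots,y_{k-1})|$, where $x,y_i\in E$ and the $y_i$ are distinct.
We prove that it has nonempty interior whenever $\dim(E)>d/2$, provided that $k\ge5$ if $d=2$ and $k\ge7$ if $d\ge3$. The exponent $d/2$ is sharp, and $x$ can be held fixed. With $x$ fixed, the set has positive measure for all $k\ge3$ in the plane and all $k\ge4$ in higher dimensions. For the remaining $k\ge4$ we lower the known thresholds for nonempty interior. The proofs rest on a count of rectangles in the plane and on a Fourier restriction theorem for pinned squared distances.
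\end{abstract}

\section{The Falconer distance problem and two stronger forms}

Let $E\subset\R^d$, $d\ge2$, be compact, with Hausdorff dimension $\dim(E)$. Falconer \cite{Fal} proved that $\Delta(E)=\{|x-y|:x,y\in E\}$ has positive Lebesgue measure if $\dim(E)>\frac{d+1}2$, and showed that no exponent below $\frac d2$ suffices. A proof that $\dim(E)>\frac d2$ is enough was released by OpenAI in 2026 \cite{OAI}; see \cite{BIY,ILL} for further accounts.

To our knowledge, two stronger conclusions remain open at this exponent. The first is that $\Delta(E)$ has nonempty interior, which Mattila and Sj\"olin \cite{MS} obtained for $\dim(E)>\frac{d+1}2$. The second is that some pinned set $\Delta^x(E)=\{|x-y|:y\in E\}$, $x\in E$, has positive measure. By \cite{GIOW,DORZ}, this holds if $\dim(E)$ exceeds
\begin{equation}\label{sd}
s_2=\frac54,\qquad s_d=\frac d2+\frac{d}{4d+2}\quad(d\ge3).
\end{equation}

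\section{The restricted problem and its expected threshold}

For $k\ge3$ and $x\in E$, put
\[
\mathring\Delta^x_k(E)=\Big\{\Big(\sum_{i=1}^{k-1}|x-y_i|^2\Big)^{1/2}:\ y_1,\dots,y_{k-1}\in E\text{ distinct}\Big\},
\]
and let $\mathring\Delta^{diag}_k(E)=\bigcup_{x\in E}\mathring\Delta^x_k(E)$. Gaitan, Greenleaf, Palsson and Psaromiligkos \cite{GGPP} introduced these diagonal distance sets. They proved that $\Int(\mathring\Delta^{diag}_k(E))\ne\varnothing$ if
\begin{equation}\label{old}
\dim(E)>\frac{2d+1}3\quad(k=3),\qquad \dim(E)>\frac{(k-1)d}k\quad(k\ge4),
\end{equation}
and extended this to analytic Riemannian metrics near the Euclidean one.

\medskip
\noindent{\bf Question.} Does $\dim(E)>\frac d2$ imply $\Int(\mathring\Delta^{diag}_k(E))\ne\varnothing$?
\medskip

\noindent{\bf Remarks. 1.} No smaller exponent works, for any $k$. Fix $s<\frac d2$ and let $E_q$ be the closed $q^{-d/s}$-neighborhood of $q^{-1}\Z^d\cap[0,1]^d$. If $q_j$ grows fast enough, $E=\bigcap_jE_{q_j}$ has dimension $s$ \cite{Fal}. The sums $\sum_i|x-y_i|^2$ formed from $E_q$ lie within $O(q^{-d/s})$ of $O(q^2)$ points of $q^{-2}\Z$. Hence $\mathring\Delta^{diag}_k(E)$ is null. For $k=3$ this was noted in \cite{BIO}.

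{\bf 2.} Let $S_x(E)=\{|x-y|^2:y\in E\}$. The square of $\mathring\Delta_k^x(E)$ contains every sum of $k-1$ distinct elements of $S_x(E)$. Taking square roots affects neither positive measure nor nonempty interior, so we work with squares throughout.

\section{The main results}

We answer the Question for all but finitely many $k$ in every dimension, starting with the plane.

\begin{theorem}\label{one}
If $E\subset\R^2$ is compact and $\dim(E)>1$, there is an $x\in E$ such that $\mathring\Delta^x_k(E)$ has positive measure for all $k\ge3$ and nonempty interior for all $k\ge5$.
\end{theorem}

\begin{theorem}\label{two}
If $E\subset\R^d$ is compact, $d\ge2$ and $\dim(E)>\frac d2$, there is an $x\in E$ such that $\mathring\Delta^x_k(E)$ has positive measure for all $k\ge4$ and nonempty interior for all $k\ge7$.
\end{theorem}

By Remark 1, the exponent is sharp in all four assertions. For the remaining $k\ge4$ we have

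\begin{theorem}\label{three}
Let $E\subset\R^d$ be compact. Then $\Int(\mathring\Delta^x_k(E))\neq\varnothing$ for some $x\in E$ if
\[
\dim(E)>\begin{cases}\frac{11}{10},& d=2,\ k=4,\\[2pt]
\frac d2+\frac{d}{(k+1)d+k-1},& d\ge3,\ k=4,5,6.\end{cases}
\]
\end{theorem}

In \S\ref{riem} we also observe that the threshold \eqref{old} for Riemannian metrics can be replaced by $\frac{d+1}2$.

\subsection{Relations with known results}

Borges, Iosevich and Ou \cite{BIO} used Steinhaus' theorem to show that thresholds for the pinned Falconer problem also give intervals in $\mathring\Delta^x_k(E)$. The best earlier threshold we know is therefore the number $s_d$ in \eqref{sd}, for every $k$. Our theorems lower it for all $d\ge2$ and $k\ge4$. They also conjectured the exponent $\frac d2$ for $k=3$, and Thm.~\ref{one} proves the pinned positive measure form of this in the plane.

We do not use \cite{OAI}. That theorem gives positive measure for the unpinned set $\mathring\Delta_3^{diag}(E)$, by taking $y_1=x$, but it supplies neither a pin nor an interval.

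We do not settle the Question in the cases of Thm.~\ref{three}, and we do not improve the Euclidean threshold for nonempty interior when $k=3$. In essence, our arguments produce measures on $S_x(E)$ with Fourier transform in $L^4$ or $L^6$. For $k=3$ the same route would require $L^2$, and that would prove the pinned Falconer conjecture.

The ideas we borrow are as follows. The planar proof is a continuous version of the right angle count of Pach and Sharir \cite{PS}, applied to the paraboloid as in Bourgain and Demeter \cite{BD}. A theorem of Wang and Wu \cite{WW} replaces the Szemer\'edi--Trotter theorem. For related results on the parabola, see \cite{OPP}. In higher dimensions we use Ren's radial projection theorem \cite{Ren}, the $TT^*$ method for Schr\"odinger maximal functions \cite{BBCR} and for restriction to fractals \cite{Moc}, and Tao's $\eps$-removal argument \cite{Tao}. Choosing scales by the masses of cubes goes back to Keleti and Shmerkin \cite{KS}, and the excess over $\frac d2$ used below also drives \cite{OAI}.

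\subsection{Conventions}

An \emph{$s$-Frostman measure} is a nonzero, compactly supported, positive measure $\mu$ of mass at most $1$ with $\mu(B(x,r))\lesssim r^s$. A compact $E$ supports one whenever $0<s<\dim(E)$. Such a measure has no atoms, so it charges arbitrarily many disjoint compact sets, each of dimension at least $s$. See \cite{Mat} for these facts and for energies and projections.

We write $\hat\lambda(\tau)=\int e^{i\tau r}d\lambda(r)$. The support of a nonzero finite positive measure $\lambda$ on $\R$ has positive measure if $\hat\lambda\in L^2$, and nonempty interior if $\hat\lambda\in L^1$.

\section{Sums of two points on the paraboloid}

For $y_1,y_2\in\R^2$, let $\Psi(y_1,y_2)=(y_1+y_2,\,|y_1|^2+|y_2|^2)\in\R^3$. If $\Psi(y_1,y_2)=(v,h)$, then
\begin{equation}\label{affine}
|x-y_1|^2+|x-y_2|^2=2|x|^2-2x\cdot v+h.
\end{equation}
Thus our pinned sets are affine projections of $\Psi(E\times E)$.

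\subsection{Known results and goals}

Two pairs with the same image under $\Psi$ are the diagonals of a rectangle. We count rectangles using the two-ends Furstenberg estimate.

\begin{theorem}[Wang--Wu \cite{WW}]\label{ww}
Let $\eta>0$, let $\eps_1>0$ be small in terms of $\eta$, let $0<\eps_2<\eps_1$, and let $\delta$ be small in terms of all three. Consider lines $l\subset\R^2$ with $\delta$-separated directions. For each $l$, let $Y(l)$ be a union of $\delta$-balls centered on $l$, in a fixed bounded region. Suppose that $|Y(l)|\ge\lambda\delta$ and that $|Y(l)\cap B|\le\delta^{\eps_2}|Y(l)|$ for all balls $B$ of radius $\delta^{\eps_1}$. Then $|\bigcup_lY(l)|\ge\delta^\eta\lambda^{1/2}\sum_l|Y(l)|$.
\end{theorem}

We need the dual form, obtained by sending $(p_1,p_2)$ to the line $\{(a,p_2-ap_1):a\in\R\}$. Let $P$ be a bounded set of points with $\delta$-separated first coordinates. Through each point take at least $D$ lines with bounded, $\delta$-separated slopes. Assume that any interval of length $\delta^{\eps_1}$ contains at most a fraction $\delta^{\eps_2}$ of the slopes at that point. Then, in slope--intercept coordinates, the $\delta$-covering number of the set of all these lines is
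\begin{equation}\label{dual}
\gtrsim\delta^{\eta+1/2}D^{3/2}\,\#P .
\end{equation}

Our goal is the following.

\begin{prop}\label{parab}
Let $\mu$ be an $s$-Frostman measure on $\R^2$, $1<s<2$. There are disjoint compact sets $E_1,E_2\subset\supp\mu$ such that $\Psi(E_1\times E_2)$ supports an $(s+1-\eta)$-Frostman measure for every $\eta\in(0,1)$.
\end{prop}

\section{Proof of Theorem \ref{one}}

\subsection{A random rectangle}

Fix two points of $\supp\mu$. By Marstrand's theorem, we can rotate so that $\mu$ has an absolutely continuous projection to the first axis and the two points differ in both coordinates. Near these points choose compact sets $E_1,E_2\subset\supp\mu$ of positive measure, over which the projected density is bounded. Put $\nu_i=\mu|_{E_i}$ and $\nu=\nu_1+\nu_2$. Then:
\begin{itemize}
\item vertical strips of width $\delta$ have $\nu$-measure $O(\delta)$;
\item the arguments of the vectors in $E_2-E_1$ lie in a short closed interval containing no multiple of $\pi/2$.
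\end{itemize}

Let $\Sigma=\Psi_*(\nu_1\times\nu_2)$. Choose $\eps_1\le\eta/100$ so that \eqref{dual} holds with $\eta/10$ in place of $\eta$, and set $\kappa=\eps_1(s-1)/2$. For dyadic $\delta$, let $\mathcal H_\delta$ be the union of the dyadic $\delta$-cubes $z\subset\R^3$ with $\Sigma(z)\ge\delta^{s+1-\eta}$. We will show that, for small $\delta$,
\begin{equation}\label{heavy}
\Sigma(\mathcal H_\delta)\le\delta^{\kappa/2}.
\end{equation}
By Borel--Cantelli, some compact set of positive $\Sigma$-measure then avoids $\mathcal H_\delta$ for all small $\delta$. Restricting $\Sigma$ to it proves Prop.~\ref{parab}.

Suppose that \eqref{heavy} fails. Choose a cube $z\subset\mathcal H_\delta$ with probability $\Sigma(z)/\Sigma(\mathcal H_\delta)$. Then choose $(y_1,y_2)$ and $(y_3,y_4)$ independently from $\nu_1\times\nu_2$ conditioned on $\Psi^{-1}(z)$. Call the resulting law $\PP$.

Each of the two pairs has law at most $\delta^{-\kappa/2}\nu_1\times\nu_2$. Also $\PP\le\delta^{-\kappa/2-(s+1-\eta)}\nu^4$, and any three of the points confine the fourth to a ball of radius $O(\delta)$. So any three have joint law $\lesssim\delta^{\eta-1-\kappa/2}\nu^3$.

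The vectors $w=y_2-y_1$ and $w'=y_4-y_3$ have equal length up to $O(\delta)$. Let $\alpha,\alpha'$ be their arguments, and let $\theta$ be $\frac12(\alpha+\alpha')$ rounded to $\delta\Z$. Up to $O(\delta)$, we have
\[
y_2-y_3=y_4-y_1=\tfrac12(w+w'),\qquad y_3-y_1=y_2-y_4=\tfrac12(w-w').
\]
Hence each vertex $y_i$ has two neighbors in the cycle $y_1,y_3,y_2,y_4$. One is within $O(\delta)$ of the line through $y_i$ in direction $\theta$, and the other is within $O(\delta)$ of the perpendicular line through $y_i$.

Next we arrange that $\theta$ is spread out given any vertex. Let $I(y)$ be any measurable choice of intervals of length $\delta^{\eps_1}$, and let $\mathcal A$ be the event $|\alpha-\alpha'|\le4\delta^{\eps_1}$.

If $\PP(\mathcal A)\le\delta^\kappa$, we keep $\PP$. Given $(y_1,y_2)$, the event $\theta\in I(y_1)$ confines $\alpha'$ to an interval of length $4\delta^{\eps_1}$. By independence, such an interval has conditional probability at most $\PP(\mathcal A\mid z)^{1/2}$. Thus $\PP(\theta\in I(y_1))\le\delta^{\kappa/2}$.

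If $\PP(\mathcal A)>\delta^\kappa$, we replace $\PP$ by $\PP(\,\cdot\mid\mathcal A)$. Now $\theta\in I(y_1)$ confines $y_2$ to a strip of width $O(\delta^{\eps_1})$ determined by $y_1$. This strip has measure $O(\delta^{\eps_1(s-1)})=O(\delta^{2\kappa})$, so $\PP(\theta\in I(y_1))\lesssim\delta^{\kappa/2}$.

The other vertices are treated in the same way. In both cases,
\begin{equation}\label{marg}
\text{law}(y_i)\lesssim\delta^{-2\kappa}\nu,\qquad
\text{law}(y_i,y_j,y_l)\lesssim\delta^{\eta-1-2\kappa}\nu^3
\end{equation}
for distinct indices. By Markov's inequality, outside an event of probability $O(\delta^{\kappa/4})$,
\begin{equation}\label{spread}
\max_{|I|=\delta^{\eps_1}}\PP(\theta\in I\mid y_i)\le\delta^{\kappa/4}.
\end{equation}

\subsection{Proof of Proposition \ref{parab}}

Put $L=\log(1/\delta)$. Since $\theta$ takes $O(\delta^{-1})$ values, those of conditional probability below $\delta^2$ occur with probability $O(\delta)$. By pigeonholing, there are dyadic $D_1,\dots,D_4\ge1$ such that the sets
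\[
\Theta_i(y)=\{\vartheta:\ (2D_i)^{-1}<\PP(\theta=\vartheta\mid y_i=y)\le D_i^{-1}\}
\]
satisfy $\PP(\theta\in\Theta_i(y_i)\text{ for all }i)\gtrsim L^{-4}$. Note that $\#\Theta_i(y)\le2D_i$.

For each value $\vartheta$ of $\theta$, partition the plane into strips of width $\delta$ in direction $\vartheta$, and again in direction $\vartheta+\pi/2$. Give all these strips the label $\vartheta$. For a strip $S$ with this label, let $m_i(S)=\nu\{y\in S:\vartheta\in\Theta_i(y)\}$. Call $S$ \emph{$i$-heavy} if
\[
m_i(S)>\delta^{-\eta/4}(\delta/D_i)^{1/2}.
\]
Since $\sum_Sm_i(S)\lesssim D_i$, the number of $i$-heavy strips is
\begin{equation}\label{few}
\lesssim\delta^{\eta/4-1/2}D_i^{3/2}.
\end{equation}

Fix $i$ and one of the two families of strips. We claim that, with probability at most $L^{-5}$, we have $\theta\in\Theta_i(y_i)$ and $y_i$ lies in an $i$-heavy strip of that family with label $\theta$.

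Suppose not. By \eqref{marg}, there is then a set of points $y$, of $\nu$-measure at least $\delta^{3\kappa}$, such that given $y_i=y$ the event has probability at least $L^{-5}/2$ and \eqref{spread} holds. Each such $y$ lies in $i$-heavy strips for at least $D_iL^{-5}/2$ labels in $\Theta_i(y)$. An interval of length $\delta^{\eps_1}$ contains at most $2D_i\delta^{\kappa/4}$ of these labels, which is a fraction at most $\delta^{\kappa/5}$. The bound on vertical strips lets us select $\gtrsim\delta^{3\kappa-1}$ of the points with $\delta$-separated first coordinates. By \eqref{dual}, the number of $i$-heavy strips is
\[
\gtrsim\delta^{\eta/10+3\kappa-1/2}L^{-15/2}D_i^{3/2}.
\]
This contradicts \eqref{few} and proves the claim.

Therefore, with probability $\gtrsim L^{-4}$, every vertex satisfies $\theta\in\Theta_i(y_i)$ and lies in no $i$-heavy strip with label $\theta$. Choose $i$ with $D_i$ minimal, and let $y_j,y_l$ be the neighbors of $y_i$. Given $y_i$, there are at most $2D_i$ choices of $\theta$. For each choice, $y_j$ lies in one of $O(1)$ strips that are not $j$-heavy, and similarly for $y_l$. So these triples lie in a set of $\nu^3$-measure
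\[
\lesssim D_i\,\delta^{-\eta/2}\,\delta\,(D_jD_l)^{-1/2}\le\delta^{1-\eta/2}.
\]
Now \eqref{marg} gives $L^{-4}\lesssim\delta^{\eta/2-2\kappa}$, which is false for small $\delta$. This proves \eqref{heavy}. \qed

\subsection{Conclusion of the proof of Theorem \ref{one}}\label{concl}

Let $\mu$ be an $s$-Frostman measure on $E$, $1<s<2$, and let $A_1,A_2,A_3\subset E$ be disjoint compact sets of positive measure. Fix $0\le\beta<2s-2$ and a positive $\eta<\min\{1,2s-2-\beta\}$. For $j=1,2$, apply Prop.~\ref{parab} to $\mu|_{A_j}$ to obtain an $(s+1-\eta)$-Frostman measure $\Sigma^j$. Let $\Sigma^j_x$ be its image under the map \eqref{affine}. It is supported on sums $|x-y_1|^2+|x-y_2|^2$ with distinct $y_1,y_2\in A_j$, and
\[
|\hat\Sigma^j_x(\tau)|=|\hat\Sigma^j(-2\tau x,\tau)|.
\]

We use Falconer's projection argument. The image of $d\mu(x)\,d\tau$ on $|\tau|\sim R$ under $(x,\tau)\mapsto(-2\tau x,\tau)$ gives mass $O(R^{-s})$ to unit balls. Since $\Sigma^j$ has compact support, $|\hat\Sigma^j|^2\lesssim|\hat\Sigma^j|^2*|\phi|$ for a Schwartz function $\phi$. The Frostman condition gives $\int_{|\zeta|\le R}|\hat\Sigma^j|^2d\zeta\lesssim R^{2-s+\eta}$. Consequently
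\[
\int\!\!\int_{|\tau|\sim R}|\hat\Sigma^j_x(\tau)|^2\,d\tau\,d\mu(x)\lesssim R^{2-2s+\eta}.
\]
Summing over dyadic $R$, we find that for $\mu$-a.e.\ $x$,
\begin{equation}\label{sob}
\int|\hat\Sigma^j_x(\tau)|^2(1+|\tau|)^\beta\,d\tau<\infty,\qquad j=1,2.
\end{equation}
For such $x$, the measure $\Sigma^1_x$ has an $L^2$ density and $\Sigma^1_x*\Sigma^2_x$ has a continuous density. This settles positive measure for $k=3$ and nonempty interior for $k=5$. For larger $k$, add fixed distinct points of $A_3$. \qed

\section{The Fourier transform of pinned squared distances}

For a finite positive measure $\rho$ on $\R^d$, of mass $\|\rho\|$, and $z=(\xi,\theta)\in\R^d\times\R$, define
\[
u_\rho(x,\tau)=\int e^{i\tau|x-y|^2}d\rho(y),\qquad
\mathcal E\rho(z)=\int e^{i(\xi\cdot y+\theta|y|^2)}d\rho(y).
\]
Then $|u_\rho(x,\tau)|=|\mathcal E\rho(-2\tau x,\tau)|$. We prove two estimates for $u_\rho$, both from the following lemma.

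\begin{lemma}\label{sieve}
Let $\Lambda\ge1$. Suppose that $\rho$ is supported in a fixed ball and gives mass at most $\beta$ to cubes of side $\Lambda^{-1}$. If $\omega$ is a finite measure on $\{|z|\lesssim\Lambda\}$, then
\[
\int|\mathcal E\rho|^2d\omega\lesssim\|\rho\|\,\beta\Lambda^d\,\sup_z\int(1+|z-z'|)^{-p}\,d\omega(z')
\]
with $p=d/2$. If $|\theta|\le1$ on $\supp\omega$, this holds with $p=2d$.
\end{lemma}

\begin{proof}
For $f\in L^2(\omega)$, put $F(y)=\int f(z)e^{i(\xi\cdot y+\theta|y|^2)}d\omega(z)$. Apply Cauchy--Schwarz, and then the Sobolev inequality on cubes of side $\Lambda^{-1}$. For a fixed smooth cutoff $\chi\ge0$, this gives
\[
\Big|\int f\,\mathcal E\rho\,d\omega\Big|^2\le\|\rho\|\int|F|^2d\rho
\lesssim\|\rho\|\beta\Lambda^d\sum_{|\gamma|\le d}\int|\Lambda^{-|\gamma|}\partial^\gamma F|^2\chi\,dy.
\]
The operator $\Lambda^{-|\gamma|}\partial^\gamma$ multiplies each exponential by a polynomial with bounded coefficients. Expanding the square therefore produces kernels
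\[
\int a(y)e^{i((\xi-\xi')\cdot y+(\theta-\theta')|y|^2)}dy,
\]
with $a$ in a bounded subset of $C_c^\infty$. These are $O((1+|\theta-\theta'|)^{-d/2})$ by stationary phase. They decay rapidly in $|\xi-\xi'|$ when $|\xi-\xi'|\gg1+|\theta-\theta'|$. So they are $O((1+|z-z'|)^{-p})$ in both cases, and Schur's test finishes the proof.
\end{proof}

\begin{prop}\label{decay}
Let $\mu,\nu$ be $s$-Frostman measures on $[0,1)^d$ and let $0<\eps<s-\frac d2$. For $\mu$-a.e.\ $x$ there is a $C_x$ such that
\[
|u_{\nu|_U}(x,\tau)|\le C_xR^d|\tau|^{-\eps/2},\qquad|\tau|\ge1,
\]
whenever $R\ge1$ is dyadic and $U$ is a union of dyadic cubes of side $R^{-1}$.
\end{prop}

\begin{proof}
Let $\tau(x)\in[\Lambda,2\Lambda]$ be measurable and put $z(x)=(-2\tau(x)x,\tau(x))$. Then $|z(x)-z(x')|\gtrsim\Lambda|x-x'|$. Since $s>\frac d2$, the supremum in Lemma \ref{sieve} for $\omega=z_*\mu$ is $O(\Lambda^{-d/2})$. Negative $\tau$ is handled by conjugation. Thus, for every cube $Q$,
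\[
\int\sup_{\Lambda\le|\tau|\le2\Lambda}|u_{\nu|_Q}(x,\tau)|^2d\mu(x)\lesssim\nu(Q)\Lambda^{d/2-s}.
\]
Multiply by $R^{-1}\Lambda^\eps$, and sum over dyadic $R,\Lambda\ge1$ and over dyadic cubes $Q$ of side $R^{-1}$. The sum converges, so $\sum_Q|u_{\nu|_Q}(x,\tau)|^2\lesssim_xR|\tau|^{-\eps}$ for a.e.\ $x$. Now apply Cauchy--Schwarz over the at most $R^d$ cubes of $U$.
\end{proof}

The second estimate is localized to a small cube. Let $N\ge2$ be dyadic, let $1\le b<t$ be integers, and put
\[
W_{b,t}=\{\tau\in N^b\Z:\ N^{t-1}\le|\tau|\le N^t\},\qquad
Z_{b,t}\rho(x)=\begin{cases}\sum_{\tau\in W_{b,t}}|u_\rho(x,\tau)|^2,&t\le2b,\\
\max_{\tau\in W_{b,t}}|u_\rho(x,\tau)|^2,&t>2b.\end{cases}
\]

\begin{prop}\label{local}
Suppose that $\rho$ is supported in a cube of side $N^{-b}$ containing $y_0$, that $\|\rho\|\le N$, and that $\rho$ gives mass at most $\beta$ to dyadic cubes of side $N^{-t}$. Let $\mu_0$ be a measure on $\{|x-y_0|\sim1\}$ giving mass $O(r^\sigma)$ to every $r$-tube through $y_0$, where $\sigma>\frac d2$. Then
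\[
\int Z_{b,t}\rho\;d\mu_0\lesssim N^{1+d/2}\,\beta\,N^{(t-b)d/2}.
\]
\end{prop}

\begin{proof}
Let $\rho'$ be the image of $\rho$ under $y\mapsto N^b(y-y_0)$, and put $\Lambda=N^{t-b}$. Then $|u_\rho(x,\tau)|=|\mathcal E\rho'(\xi,\theta)|$, where
\[
\xi=-2N^{-b}\tau(x-y_0),\qquad\theta=N^{-2b}\tau.
\]
For $\tau\in W_{b,t}$ we have $\Lambda/N\lesssim|\xi|\lesssim\Lambda$ and $|\theta|\le\Lambda$. Fix a ball of radius $r\ge1$. The points $x$ for which $\xi$ lies in this ball for some $\tau\in W_{b,t}$ belong to a tube through $y_0$ of width $O(rN/\Lambda)$. So they have $\mu_0$-measure $\lesssim\min\{1,rN/\Lambda\}^\sigma$.

If $t>2b$, let $\omega$ be the image of $\mu_0$ under $x\mapsto(\xi,\theta)$, using a maximizing $\tau(x)$. Summing over dyadic $r\ge1$, the supremum in Lemma \ref{sieve} is
\[
\lesssim\sum_rr^{-d/2}\min\{1,rN/\Lambda\}^\sigma\lesssim(N/\Lambda)^{d/2}.
\]
If $t\le2b$, let $\omega$ be the sum of the images over all $\tau\in W_{b,t}$. Now $|\theta|\le1$, and for each $x$ only $O(r)$ values of $\tau$ put $\xi$ in the ball. The supremum is then $\lesssim\sum_rr^{1-2d}(rN/\Lambda)^{d/2}\lesssim(N/\Lambda)^{d/2}$. In both cases the lemma gives the result.
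\end{proof}

\section{Theorem \ref{two} by a Fourier restriction approach}

We derive Thm.~\ref{two} from the following estimate.

\begin{theorem}\label{restr}
Let $d\ge3$ and $\frac d2<s\le\lfloor\frac d2\rfloor+1$. Suppose that $E$ supports an $s$-Frostman measure $\mu$ that vanishes on hyperplanes. Then there are $x\in E$ and a nonzero finite positive measure $\lambda$ on $S_x(E)$ such that
\[
\|\widehat{h\lambda}\|_{L^q(\R)}\lesssim_q\|h\|_{L^2(\lambda)}\qquad\text{for all }q>\frac6{1+s-d/2}.
\]
\end{theorem}

\begin{proof}[Proof of Thm.~\ref{two}]
We induct on $d$, starting from Thm.~\ref{one}. Let $d\ge3$ and take an $s$-Frostman measure on $E$ with $s$ slightly above $\frac d2$. If it charges a hyperplane, apply the result in dimension $d-1$.

Otherwise Thm.~\ref{restr} gives $\hat\lambda\in L^6$, so $\lambda$ has no atoms. Multiplying $\lambda$ by smooth bump functions, we obtain nonzero measures $\lambda_1,\dots,\lambda_{k-1}$ on $S_x(E)$ with disjoint supports and $\hat\lambda_i\in L^6\cap L^\infty$. The Fourier transform of $\lambda_1*\dots*\lambda_{k-1}$ is in $L^2$ if $k\ge4$ and in $L^1$ if $k\ge7$. Now use Remark 2.
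\end{proof}

\subsection{Good pairs}

To prove Thm.~\ref{restr}, we may assume that $E\subset[0,1)^d\cap B(0,1)$. We need a special case of \cite[Thm.~1.13]{Ren}.

\begin{theorem}[Ren]\label{ren}
Let $1\le n\le d-1$ be an integer and let $n-1<\sigma<s\le n$. Let $\mu_1,\nu$ be $s$-Frostman measures with disjoint supports $E_1,E_2\subset B(0,1)$, both vanishing on $n$-planes. There is a Borel set $G\subset E_1\times E_2$ with $(\mu_1\times\nu)(G)>0$ such that
\[
\mu_1\{x\in\mathcal T:(x,y)\in G\}\lesssim r^\sigma
\]
for every $y\in E_2$ and every $r$-tube $\mathcal T$ through $y$.
\end{theorem}

Ren's statement removes a set of pairs of measure $O(K^{-1})$. It also removes the pairs lying in an $r_0$-neighborhood of an $n$-plane that has mass at least $K^{-1}$. Take $K$ large and then $r_0$ small. By compactness there are no such neighborhoods, which gives the form above.

We apply this to two separated restrictions $\mu_1,\nu$ of $\mu$, with $n=\lfloor\frac d2\rfloor+1$ and $\frac d2<\sigma<s$. Put
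\[
\eps_0=s-\frac d2\in(0,1],\qquad\gamma=\frac{2-\eps_0}3.
\]

Fix an integer $M\ge2$ and a large $N=2^L$. Below, $C$ depends only on $d$. Implicit constants may depend on $M$ and on the measures, but not on $N$. A \emph{$j$-cube} is a dyadic cube of side $N^{-j}$, and a \emph{$j$-interval} is a dyadic interval of length $N^j$. We write $Q_j(y)$ and $I_j(\tau)$ for those containing $y$ and $\tau$.

The \emph{profile} of $y$ is the integer sequence $a=(a_1,\dots,a_M)$ defined by
\[
N^{-a_j-1}<\nu(Q_j(y))\le N^{-a_j}.
\]
Discard $y$ if $a_j>(d+1)j$ for some $j$, or if $\nu(Q_M(y))=0$. This removes $\nu$-measure $O(N^{-1})$ and leaves $O(1)$ profiles. For large $N$, the \emph{excess} $e(j)=a_j-jd/2$ of a remaining profile satisfies
\begin{equation}\label{excess}
e(j)\ge\eps_0j-2,\qquad e(1)\le d+1.
\end{equation}

Given $a$, let $\mathcal D_j$ be the set of $j$-cubes containing a point of profile $a$. For $t\le c$, a cube of $\mathcal D_t$ contains at most $N^{a_c-a_t+1}$ cubes of $\mathcal D_c$. Let $y_Q$ denote the center of $Q$. For $Q\in\mathcal D_b$ and $c>b$, put
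\[
\rho_{Q,c}=N^{a_b-a_c}\sum_{Q'\in\mathcal D_c,\ Q'\subset Q}\delta_{y_{Q'}}.
\]
This measure has mass at most $N$, and it gives mass at most $N^{a_b-a_t+1}$ to $t$-cubes for $b\le t\le c$.

Say that $y$ is \emph{good for $x$} if it was not discarded and, for its own profile,
\begin{equation}\label{good}
Z_{b,t}\,\rho_{Q_b(y),c}(x)\le N^{d+3}N^{e(b)-e(t)}\qquad\text{for all }1\le b<t\le c\le M.
\end{equation}
This depends on $y$ only through $Q_M(y)$. So the points good for $x$ form a union $U(x,M,L)$ of $M$-cubes.

For each $y\in E_2$, apply Prop.~\ref{local} with $y_0=y$ and with $\mu_0$ the restriction of $\mu_1$ to $\{x:(x,y)\in G\}$. Markov's inequality and integration in $y$ give
\begin{equation}\label{bad}
(\mu_1\times\nu)\{(x,y)\in G:\ y\notin U(x,M,L)\}\lesssim2^{-L}.
\end{equation}

\subsection{An estimate with a small loss}

The main step is the following.

\begin{prop}\label{loss}
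Let $x\in E_1$ and let $T\subset\Z$ lie in an $M$-interval. For all coefficients $w_\tau$,
\[
\int_{U(x,M,L)}\Big|\sum_{\tau\in T}w_\tau e^{i\tau|x-y|^2}\Big|^2d\nu(y)\lesssim N^{C\log M}(\#T)^\gamma\sum_{\tau\in T}|w_\tau|^2.
\]
\end{prop}

\begin{proof}
It suffices to treat the good points of one profile $a$. Likewise, split $T$ into $O(1)$ classes according to the integers
\[
\ell(j)=\lfloor\log_N\#(T\cap I_j(\tau))\rfloor\in[0,j],\qquad1\le j\le M,
\]
and fix one class $T'$. For $b\le t$, a $t$-interval contains at most $N^{\ell(t)-\ell(b)+1}$ of the $b$-intervals meeting $T'$. We will choose scales by means of the function
\[
H(j)=e(j)-2\ell(j).
\]

Let $\mathcal G_j\subset\mathcal D_j$ consist of the cubes containing a good point of profile $a$, and write $r_Q=|x-y_Q|^2$. Let $\mathcal B_j$ be the least constant such that, for all $j$-intervals $J$ and all coefficients,
\[
N^{-a_j}\sum_{Q\in\mathcal G_j}\Big|\sum_{\tau\in T'\cap J}w_\tau e^{i\tau r_Q}\Big|^2\le\mathcal B_j\sum_{\tau\in T'\cap J}|w_\tau|^2.
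\]
Cauchy--Schwarz gives $\mathcal B_1\le N^2$.

\emph{Step 1: passing from scale $b$ to scale $c>b$.} Let $J$ be a $c$-interval. Let $I,I'$ range over the $b$-intervals in $J$ that meet $T'$, with left endpoints $\tau_I,\tau_{I'}$. We claim that
\begin{equation}\label{step}
\mathcal B_c\lesssim\mathcal S\,\mathcal B_b,\qquad
\mathcal S=\max_{Q\in\mathcal G_b,\,J,\,I}\ \sum_{I'}|u_{\rho_{Q,c}}(x,\tau_I-\tau_{I'})|.
\end{equation}
If $Q'\in\mathcal G_c$ lies in $Q\in\mathcal G_b$ and $\tau\in I$, then
\begin{equation}\label{taylor}
e^{i\tau r_{Q'}}=e^{i\tau r_Q}e^{i\tau_I(r_{Q'}-r_Q)}\sum_{n\ge0}\frac{i^n}{n!}\Big(\frac{\tau-\tau_I}{N^b}\Big)^n\big(N^b(r_{Q'}-r_Q)\big)^n.
\end{equation}
The first power has modulus at most $1$ and can be absorbed into $w_\tau$. The second is at most $C^n$ and does not depend on $\tau$. By Minkowski's inequality, it is therefore enough to treat the term $n=0$ with arbitrary coefficients.

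Put $v_{I,Q}=e^{-i\tau_Ir_Q}\sum_{\tau\in T'\cap I}w_\tau e^{i\tau r_Q}$. Expanding the square and using Schur's test,
\[
N^{a_b-a_c}\sum_{Q'\in\mathcal D_c,\ Q'\subset Q}\Big|\sum_Iv_{I,Q}\,e^{i\tau_Ir_{Q'}}\Big|^2\le\mathcal S\sum_I|v_{I,Q}|^2.
\]
Multiply by $N^{-a_b}$, sum over $Q\in\mathcal G_b$, and apply the definition of $\mathcal B_b$ on each $I$. This proves \eqref{step}.

\emph{Step 2: bounding $\mathcal S$.} Every term of $\mathcal S$ is at most $N$. If $I'\ne I$, then $\tau_I-\tau_{I'}\in W_{b,t}$ for some $t\in(b,c]$. For given $I$ and $t$, there are at most $n_t=3N^{\ell(t)-\ell(b)+1}$ such $I'$. By \eqref{good}, they contribute at most
\[
n_t\,N^{C}N^{(e(b)-e(t))/2}\lesssim N^CN^{(H(b)-H(t))/2}.
\]
If $t\le2b$, then \eqref{good} controls the sum of squares. H\"older's inequality then also bounds the contribution by
\[
n_t^{2/3}\Big(\sum_{\tau\in W_{b,t}}|u_{\rho_{Q,c}}(x,\tau)|^3\Big)^{1/3}\lesssim N^CN^{(H(b)-H(t))/3}.
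\]
Together with \eqref{step}, this gives three rules:
\begin{enumerate}
\item[(i)] $\mathcal B_c\lesssim N^C\mathcal B_b$ if $H\ge H(b)$ on $[b,c]$;
\item[(ii)] $\mathcal B_c\lesssim N^CN^{(H(b)-\min_{[b,c]}H)/3}\,\mathcal B_b$ if $c\le2b$;
\item[(iii)] $\mathcal B_{b+1}\lesssim N^2\mathcal B_b$.
\end{enumerate}

\emph{Step 3: choosing the scales.} Start with $b_0=1$. Given $b_i<M$, let $b_i'$ minimize $H$ on $[b_i,\min\{2b_i,M\}]$. Let $b_{i+1}$ be the first $t\in(b_i',M]$ with $H(t)<H(b_i')$, or $M$ if there is none. Then $b_{i+1}>2b_i$ or $b_{i+1}=M$, so we reach $M$ in $O(\log M)$ steps.

Use (ii) from $b_i$ to $b_i'$. If $b_i'<M$, continue with (i) up to $b_{i+1}-1$ and then with (iii). We obtain
\[
\mathcal B_{b_{i+1}}\lesssim N^CN^{(H(b_i)-H(b_i'))/3}\,\mathcal B_{b_i}.
\]
Since $H(b_{i+1})<H(b_i')$ whenever the process continues, the exponents telescope:
\[
\mathcal B_M\lesssim N^{C\log M}N^{(H(1)-\min H)/3}.
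\]
By \eqref{excess} and $\ell(t)\le t$, we have $H(1)\le d+1$ and $-H(t)\le(2-\eps_0)\ell(t)+2$. As $N^{\ell(t)}\le\#T$, it follows that $\mathcal B_M\lesssim N^{C\log M}(\#T)^\gamma$.

Finally, use \eqref{taylor} with $b=M$ and with $|x-y|^2$, $y\in Q$, in place of $r_{Q'}$. Since $\nu(Q)\le N^{-a_M}$ for $Q\in\mathcal G_M$, the bound for $\mathcal B_M$ yields the stated integral estimate.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{restr}}

Fix $0<\eps<\eps_0$. By \eqref{bad} and Borel--Cantelli, almost every $(x,y)\in G$ has the property that, for each $M$, $y\in U(x,M,L)$ for all large $L$. Choose $x\in E_1$ for which this holds on a set of $y$ of positive measure, and for which Prop.~\ref{decay} holds.

By removing a small part of this set for each $M$, we find a compact $F\subset E_2$ with $\nu(F)>0$ and large integers $L^*(M)$ such that
\[
F\subset U(x,M,L)\qquad\text{for all }M\ge2,\ L\ge L^*(M).
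\]
Let $\lambda$ be the image of $\nu|_F$ under $y\mapsto|x-y|^2$. We claim that, for every $\eta>0$ and every finite $T\subset\Z$,
\begin{equation}\label{global}
\int\Big|\sum_{\tau\in T}w_\tau e^{i\tau r}\Big|^2d\lambda(r)\lesssim_\eta(\#T)^{\gamma+\eta}\sum_{\tau\in T}|w_\tau|^2.
\end{equation}

Fix integers $A\ge2(d+1)/\eps$ and $m>2/\eta$. Then take $M$ so large that $CA^mM^{-1}\log M<\eta/2$, with $C$ as in Prop.~\ref{loss}. With $n=\#T$, put
\[
L_0=\max\{L^*(M),\lceil M^{-1}\log_2n\rceil\},\qquad L_j=A^jL_0,\qquad R_j=2^{ML_j}.
\]
Then $R_0\ge n$ and $R_{j+1}=R_j^A$. For $j\le m$, the loss in Prop.~\ref{loss} at $L=L_j$ is $2^{CL_j\log M}\lesssim_\eta n^{\eta/2}$.

For $\tau\in T$, let $n_j(\tau)$ count the points of $T$ in the dyadic interval of length $R_j$ containing $\tau$. These numbers lie between $1$ and $n$, so $n_{j+1}(\tau)\le n^{1/m}n_j(\tau)$ for some $0\le j<m$. Split $T$ into $2m$ classes, according to the first such $j$ and the parity of $\lfloor\tau/R_{j+1}\rfloor$.

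Fix a class, and let $P_J(y)$ be the sum of $w_\tau e^{i\tau|x-y|^2}$ over its elements in a dyadic interval $J$ of length $R_{j+1}$. Put $U=U(x,M,L_j)$. It suffices to bound $\int_U|\sum_JP_J|^2d\nu$, since $F\subset U$.

The set $U$ is a union of dyadic cubes of side $R_j^{-1}$, and distinct intervals $J$ of the class are at least $R_{j+1}$ apart. By Prop.~\ref{decay}, the cross terms total at most
\[
C_xR_j^dR_{j+1}^{-\eps/2}\Big(\sum|w_\tau|\Big)^2\le C_xR_j^{-1}n\sum|w_\tau|^2\le C_x\sum|w_\tau|^2.
\]
Within one $J$, the class meets at most $n^{1/m}$ dyadic intervals of length $R_j$, because each of them contains at least $n^{-1/m}\#(T\cap J)$ points of $T$. Cauchy--Schwarz and Prop.~\ref{loss} therefore give
\[
\sum_J\int_U|P_J|^2d\nu\lesssim_\eta n^{1/m}n^{\eta/2}n^\gamma\sum|w_\tau|^2.
\]
This proves \eqref{global}.

By duality, $\sum_{\tau\in T}|\widehat{h\lambda}(\tau)|^2\lesssim(\#T)^{\gamma+\eta}\|h\|_{L^2(\lambda)}^2$. So the $n$-th largest value of $|\widehat{h\lambda}|$ on $\Z$ is $O(n^{(\gamma+\eta-1)/2}\|h\|_{L^2(\lambda)})$. Hence $\|\widehat{h\lambda}\|_{\ell^q(\Z)}\lesssim\|h\|_{L^2(\lambda)}$ for all
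\[
q>\frac2{1-\gamma}=\frac6{1+\eps_0}.
\]
Apply this to $e^{i\theta r}h(r)$, raise to the power $q$, and integrate over $0\le\theta\le1$. \qed

\section{The remaining $k$: proof of Thm.~\ref{three}}

We use the bounds of Liu \cite{Liu} for $d=2$ and of Du, Ou, Ren and Zhang \cite{DORZ} for $d\ge3$. If $X\subset\R^d$ is compact and $\dim(X)\ge s$, where $\frac d2<s<s_d$, then
\begin{equation}\label{pindim}
\sup_{x\in X}\dim(\Delta^x(X))\ge f(s):=\begin{cases}\frac43s-\frac23,&d=2,\\[2pt]
\frac{2d+1}{d+1}s-(d-1),&d\ge3.\end{cases}
\end{equation}
Thus, for every $0<\beta'<f(s)$, there is an $x\in X$ for which $S_x(X)$ carries a nonzero measure $\lambda'$ of finite $\beta'$-energy. In particular,
\[
\int|\hat\lambda'(\tau)|^2(1+|\tau|)^{\beta'-1}d\tau<\infty.
\]
Take an $s$-Frostman measure $\mu$ on $E$, with $s<s_d$ above the threshold in Thm.~\ref{three}.

Suppose that $d=2$. Since $s>\frac{11}{10}$, we can choose $0\le\beta<2s-2$ and $\beta'<f(s)$ with $\beta+\beta'\ge1$. In the notation of \S\ref{concl}, let $X\subset A_3$ be a compact set of positive measure on which \eqref{sob} holds. Choose $x\in X$ and $\lambda'$ as above. By Cauchy--Schwarz, $\Sigma^1_x*\lambda'$ has an integrable Fourier transform. This gives an interval in $\mathring\Delta^x_4(E)$.

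Suppose that $d\ge3$. The condition on $s$ is equivalent to $\frac{k-3}2(s-\frac d2)+f(s)>1$. Choose $\eps<s-\frac d2$ and $\beta'<f(s)$, both positive, with $\frac{k-3}2\eps+\beta'\ge1$. Take disjoint compact sets $A_0,\dots,A_{k-3}\subset E$ of positive measure. By Prop.~\ref{decay}, there is a compact $X\subset A_0$ of positive measure such that, for $x\in X$ and $1\le i\le k-3$, the set $S_x(A_i)$ carries a nonzero measure $\lambda_i$ with $|\hat\lambda_i(\tau)|\lesssim(1+|\tau|)^{-\eps/2}$.

Choose $x\in X$ and $\lambda'$ as above, and take two nonzero restrictions of $\lambda'$ with disjoint compact supports. Both have finite $\beta'$-energy. By Cauchy--Schwarz, their convolution with $\lambda_1*\dots*\lambda_{k-3}$ has an integrable Fourier transform. This gives an interval in $\mathring\Delta^x_k(E)$. \qed

\section{The Riemannian setting}\label{riem}

Let $g$ be a smooth Riemannian metric on $(\R^d)^{k-1}$, written in $d\times d$ blocks $g_{ij}$. Define $\mathring\Delta^{diag}_g(E)$ by using $d_g$ in place of the Euclidean distance. The arguments above depend on the squared distance being a sum, and we do not know whether $\frac d2$ suffices here. However, freezing variables in a known two-point theorem already lowers \eqref{old}, strictly unless $(d,k)=(2,4)$.

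\begin{prop}
Suppose that $B=\sum_jg_{j1}$ is invertible at every point $(p,\dots,p)$, as is the case when $g$ is uniformly close to the Euclidean metric. If $E\subset\R^d$ is compact and $\dim(E)>\frac{d+1}2$, then $\Int(\mathring\Delta^{diag}_g(E))\ne\varnothing$.
\end{prop}

\begin{proof}
Let $\mu$ be an $s$-Frostman measure on $E$ with $s>\frac{d+1}2$. Take $p,p'\in\supp\mu$ with $r=|p-p'|$ small and positive, and put $v=p-p'$. Choose distinct $y_2,\dots,y_{k-1}\in E$ within $r^2$ of $p$, and let
\[
\Phi(x,y)=\tfrac12d_g\big((x,\dots,x),(y,y_2,\dots,y_{k-1})\big)^2.
\]
Evaluate the blocks of $g$ at $(p,\dots,p)$. At $(x,y)=(p,p')$ we have
\[
\nabla_x\Phi=Bv+O(r^2),\qquad\nabla_y\Phi=-g_{11}v+O(r^2),\qquad\Phi_{xy}=-B+O(r).
\]
The Monge--Amp\`ere determinant of $\Phi$, which is the determinant of $\Phi_{xy}$ bordered by the two gradients, equals $\pm(\det B)\,v^Tg_{11}v+O(r^3)$. This is nonzero for small $r$.

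Where this determinant does not vanish, $\Phi(E_1\times E_2)$ has nonempty interior for all compact $E_1,E_2$ with $\dim(E_1)+\dim(E_2)>d+1$ \cite{GIT}. Take for $E_1$ and $E_2$ the parts of $E$ in small closed balls about $p$ and $p'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBCR} J. A. Barcel\'o, J. Bennett, A. Carbery and K. M. Rogers, \emph{On the dimension of divergence sets of dispersive equations}, Math. Ann. 349 (2011).
\bibitem{BIO} T. Borges, A. Iosevich and Y. Ou, \emph{A singular variant of the Falconer distance problem}, arXiv:2306.05247.
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).
\bibitem{BIY} W. Burstein, A. Iosevich and A. Yavicoli, \emph{Falconer's conjecture through descent and chaining}, arXiv:2611.14867.
\bibitem{DORZ} X. Du, Y. Ou, K. Ren and R. Zhang, \emph{New improvement to Falconer distance set problem in higher dimensions}, arXiv:2309.04103.
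\bibitem{Fal} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985).
\bibitem{GGPP} J. Gaitan, A. Greenleaf, E. A. Palsson and G. Psaromiligkos, \emph{On restricted Falconer distance sets}, arXiv:2305.18053.
\bibitem{GIT} A. Greenleaf, A. Iosevich and K. Taylor, \emph{Configuration sets with nonempty interior}, J. Geom. Anal. 31 (2021).
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).
\bibitem{ILL} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, \emph{On the proof of Falconer distance conjecture}, arXiv:2611.13789.
\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. 29 (2019).
\bibitem{Liu} B. Liu, \emph{Hausdorff dimension of pinned distance sets and the $L^2$-method}, Proc. Amer. Math. Soc. 148 (2020).
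\bibitem{Mat} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge Univ. Press, 2015.
\bibitem{MS} P. Mattila and P. Sj\"olin, \emph{Regularity of distance measures and sets}, Math. Nachr. 204 (1999).
\bibitem{Moc} G. Mockenhaupt, \emph{Salem sets and restriction properties of Fourier transforms}, Geom. Funct. Anal. 10 (2000).
\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint (2026), github.com/openai/math.
\bibitem{OPP} T. Orponen, C. Puliatti and A. Py\"or\"al\"a, \emph{On Fourier transforms of fractal measures on the parabola}, preprint (2024).
\bibitem{PS} J. Pach and M. Sharir, \emph{Repeated angles in the plane and related problems}, J. Combin. Theory Ser. A 59 (1992).
\bibitem{Ren} K. Ren, \emph{Discretized radial projections in $\R^d$}, arXiv:2309.04097.
\bibitem{Tao} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999).
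\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.
\end{thebibliography}
\end{document}
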